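\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\ov}[1]{\overline{#1}}

\title{The Assembly Limit for Double-Stranded Genomes with Copy Numbers:\\
Safe and Complete in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A walk of an assembly graph is \emph{safe} if it occurs in every genome consistent with the graph. Safe walks are well understood when the graph is directed and every arc must be used at least once, or exactly once. However, DNA has two strands, read coverage gives an interval for the copy number of each arc, and the number of chromosomes is bounded. Assembly models with these features have been studied for two decades, but no efficient way of finding their safe walks was known.

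In this paper we characterise these walks. We prove that the interior of a \emph{minimal unsafe} walk is either a simple path or winds around a simple cycle. This gives four \emph{obstructions}, such that a walk is safe exactly when it contains none of them. The characterisation holds in bidirected graphs, for every bound on the number of chromosomes and for every set of admissible copy-number vectors.

As a consequence, all maximal safe walks can be listed in time polynomial in the graph size and the genome length, for arbitrary intervals with positive lower bounds, and with both linear and circular chromosomes. Optional arcs are allowed under a connectivity condition, and the problem is coNP-hard if they are unrestricted. For exact copy numbers, a randomised algorithm runs in time linear in the genome length. We also find the walks common to all shortest genomes, to all genomes of minimum convex cost, and (with randomisation) to all genomes of a given size.
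\end{abstract}

\section{Introduction}

Sequencing reads rarely determine a genome. An assembler therefore reports \emph{contigs}, strings that should be correct whichever consistent genome is the true one. The longest such strings form the \emph{assembly limit} of the data. We show how to compute this limit from an assembly graph when both strands, the copy numbers and the number of chromosomes are taken into account together.

\paragraph{State of the art in safe and complete assembly.}
Tomescu and Medvedev~\cite{TM} call an algorithm \emph{safe and complete} if it reports exactly the walks common to all solutions. They gave one for closed arc-covering walks of a directed graph, whose safe walks are the \emph{omnitigs}. Faster algorithms~\cite{TALG,macro}, a version for many closed walks~\cite{meta} and an integration into assemblers~\cite{WABI} followed. The hydrostructure of Cairo, Khan, Rizzi, Schmidt, Tomescu and Zirondelli~\cite{hydro,cut} treats circular, linear and subset-covering models in a uniform way. None of these models limits how often an arc is used.

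With copy numbers, two special cases are understood, both in directed graphs. If there is one chromosome and every copy number is one, then safety is decided by degrees and cut nodes~\cite{NP,euler}. If the copy numbers are exact and the number of walks is unbounded, then safety is decided by the \emph{excess flow} of Khan et al.~\cite{flow,flowtigs}. Safety for minimum flow decompositions has been approached by integer programming~\cite{ILP}. Recently, Bankevich~\cite{supre} formulated optimal assembly as safety under multiplicity and chromosome conditions. He showed how to represent a read set by a graph without loss, and obtained optimal contigs under additional assumptions on the multiplicities.

\paragraph{Limitations of the existing theory.}
The assembly models of Myers~\cite{Myers} and of Medvedev et al.~\cite{MGMB,MB} are bidirected flows, and their algorithms return one solution. Safety for two strands was posed as a problem in~\cite{TM}. Copy numbers were set aside in~\cite[Appendix~A]{hydro}, because exact counts are unreliable and intervals can express Hamiltonicity. We know of no earlier polynomial safe and complete algorithm for general copy numbers with a bounded number of chromosomes, even for exact counts on a single strand.

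In covering models one can avoid a walk by taking a detour, so safety is a question of reachability. Upper bounds forbid this. One could instead take the product of the graph with an automaton that rejects the walk. But then several copies of an arc share one interval, which is not a flow constraint. Moreover, a safe walk may overlap itself and its reverse complement, and a bound on the number of chromosomes is a global connectivity condition.

\paragraph{Formulation of the model.}
We represent a bidirected graph in its doubled form. A \emph{bigraph} is a directed multigraph $D$ in which every node $v$ and arc $e$ has a \emph{mirror} $\ov v\ne v$ and $\ov e\ne e$. Mirroring is an involution, and the mirror of an arc from $v$ to $w$ goes from $\ov w$ to $\ov v$. It models reverse complementation. We call the pairs $\{v,\ov v\}$ \emph{vertices} and the pairs $\{e,\ov e\}$ \emph{edges}. They form an undirected multigraph $G$.

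\begin{definition}[Genome]
A \emph{chromosome} consists of two \emph{strands}: a closed walk, taken up to rotation, and its mirror. A \emph{genome} is a finite multiset of chromosomes. The \emph{copy number} $x(e)=x(\ov e)$ of an edge is the number of traversals of $e$ by all strands. A walk \emph{occurs} in a genome if it can be read along a strand, going round more than once if necessary.
\end{definition}

\begin{definition}[Safe walk]
Let $k\in\{1,2,\dots,\infty\}$, and let every edge have integer bounds $0\le \ell(e)\le u(e)$, where $u(e)=\infty$ is allowed. A genome is \emph{feasible} if it has at most $k$ chromosomes and $\ell\le x\le u$. A walk is \emph{safe} if it occurs in every feasible genome. An edge is \emph{required} if $\ell(e)\ge1$, and \emph{optional} otherwise.
\end{definition}

We assume that a feasible genome exists. A single-stranded instance is the special case in which $D$ is the disjoint union of a directed graph and its reverse.

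\begin{remark}[Linear chromosomes]\label{rem:linear}
Suppose that there are between $p_1\ge1$ and $p_2$ linear chromosomes, and at most $q$ circular ones. Add a node $\sigma$, an arc from $\ov\sigma$ to $\sigma$ with interval $[p_1,p_2]$, and an arc from $\sigma$ to every node at which a strand may start, all with their mirrors. The start arcs may have intervals of their own. Set $k=q+1$. All linear chromosomes can be joined into one circular chromosome through $\sigma$, and conversely we can cut at $\sigma$. So the safe walks of the original graph are preserved.
\end{remark}

\begin{remark}[Palindromes]\label{rem:pal}
A de Bruijn graph whose arcs are $K$-mers, with $K$ even, has no self-complementary nodes, but may have self-complementary arcs. Replace each such arc by two parallel arcs that mirror each other. The feasible genomes of the resulting bigraph project onto those of the original graph. Hence every walk we report is safe in the original graph, and we find every safe walk that contains no self-complementary $K$-mer. We do not claim completeness for walks through such $K$-mers.
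\end{remark}

\section{Contributions}

\paragraph{A polynomial safe and complete algorithm.}
Let $L$ be the sum of the lower bounds of all edges. Every feasible genome has at least $L$ arcs.

\begin{theorem}[Main Theorem]\label{thm:main}
Fix a constant $d$, and suppose that at least one of the following holds.
\begin{enumerate}[label=(\alph*),nosep]
\item Every vertex is incident with a required edge, and the required edges form at most $d$ more connected components than $G$ does.
\item $k=\infty$.
\item All upper bounds are infinite.
\end{enumerate}
Then the safety of a given walk can be decided in polynomial time, with the bounds written in binary. All maximal safe walks can be listed in time polynomial in the input size and $L$. Without these assumptions, deciding safety is coNP-hard.
\end{theorem}

The central case is (a) with $d=0$. It includes all instances with positive lower bounds. It also permits any number of optional edges, such as suspected errors, between vertices that required edges already connect. If the required edges connect all vertices, then $d=1$ permits linear chromosomes whose ends are unknown (Remark~\ref{rem:linear}). Thus the hardness noted in~\cite{hydro} needs three things at once: finite upper bounds, a finite $k$, and connectivity that depends on optional edges. The dependence on $L$ is necessary for explicit output, since a self-loop with a large lower bound can give an equally long safe walk.

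\paragraph{One characterisation for all copy-number models.}
Safe walks can be as complicated as the genome. Our main structural result is that minimal \emph{unsafe} walks are not (Lemma~\ref{lem:shape}). We then determine exactly when a walk of each possible shape can be avoided (Theorem~\ref{thm:char}). The characterisation treats one copy-number vector at a time, so it applies to any set of admissible vectors. Table~\ref{tab} lists the resulting algorithms.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
\textbf{Copy numbers}&\textbf{Previous (one strand)}&\textbf{New (two strands, any $k$)}\\\hline
at least one&polynomial \cite{TM,hydro}&polynomial\\
exactly one&linear for $k=1$ \cite{euler}&linear$^*$\\
exact&polynomial for $k=\infty$ \cite{flow,flowtigs}&linear$^*$\\
positive intervals&--&polynomial\\
positive, of minimum convex cost&--&polynomial\\
positive, with given genome size&--&polynomial$^*$\\\hline
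\end{tabular}
\caption{Time to find the safe walks, measured in the input size and the genome length. Randomised algorithms are marked by $^*$. The linear-time algorithms report walks as intervals of a genome.}
\label{tab}
\end{table}

\paragraph{Relation to earlier techniques.}
The excess, and the exchange argument that goes with it, are due to~\cite{flow}. Our cut condition extends the cut-node condition of~\cite{euler}, and its two sides play the roles of the sea and the cloud in~\cite{hydro}. Rearranging Eulerian tours by transpositions and inversions is classical~\cite{Kotzig,Ukkonen,Pevzner}. What is new is the reduction to simple shapes, and the exact account of the number of chromosomes for each shape.

\section{Preliminaries}

\paragraph{Graph Notations.}
The graph $G$ has $n$ vertices and $m$ edges. We write a walk as a sequence of arcs $W=e_1\dots e_r$, with $|W|=r$ and mirror $\ov W=\ov{e_r}\dots\ov{e_1}$. For $r\ge2$ we also write $W=aZb$, where $a$ and $b$ are arcs. The \emph{interior} $Z$ goes from node to node, and may be a single node.

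A walk is \emph{simple} if it visits no vertex twice, that is, it repeats no node and contains no two mirror nodes. A \emph{simple cycle} is a closed walk with this property, except that its ends coincide. A walk $Z$ \emph{winds around} a simple cycle $C$ if it uses only arcs of $C$ and $|Z|\ge|C|$. A \emph{lap} is one full traversal of $C$, starting anywhere.

A \emph{circulation} $x$ assigns nonnegative integers to the arcs, such that $x(e)=x(\ov e)$ and every node $v$ has equal inflow and outflow, denoted $x(v)$. Its \emph{length} $|x|$ is its sum over the edges. Let $G_x$ consist of the edges with $x>0$ and their ends, and let $\kappa(x)$ be its number of connected components. An edge set \emph{is a cut of} a subgraph $H$ of $G$ if its edges in $H$ are exactly the edges of $H$ with one end in some vertex set $U$, possibly empty. Equivalently, it meets every cycle of $H$ in an even number of edges.

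\paragraph{Safety Notations.}
A \emph{passage} is an occurrence of a node on a strand. To \emph{splice} two passages through the same node, we exchange their continuations, and do the same for the two mirror passages. This preserves the copy numbers. There are three cases.
\begin{itemize}[nosep]
\item If the passages are in different chromosomes, these merge.
\item If they are on the same strand, the chromosome splits in two, and each part gets one of the two new passages.
\item If they are on opposite strands of one chromosome, a segment is inverted, and it remains one chromosome.
\end{itemize}
All our other operations on strands are likewise applied to the mirror strands too.

Every circulation $x$ is the copy-number vector of a genome. Indeed, take $x(e)$ copies of each arc, match incoming to outgoing copies at one node of every vertex, and mirror these matchings. No resulting closed walk is its own mirror, because a reflection of a closed walk fixes a node or an arc. So the closed walks pair up into chromosomes. Merging them shows that the minimum number of chromosomes is $\kappa(x)$.

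Let $\kappa(x)\le k$. An \emph{$(x,k)$-genome} has copy numbers $x$ and at most $k$ chromosomes. A walk is \emph{avoidable} for $(x,k)$ if it does not occur in some $(x,k)$-genome. Note that $W$ and $\ov W$ occur in the same genomes.

We use the following known results.

\begin{theorem}\label{thm:prelim}\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item \emph{(Bidirected Flow \cite{EJ}, \cite[Chapter~36]{Schrijver})} In polynomial time one can minimise a rational linear function over the circulations with $\ell\le x\le u$, or report infeasibility or unboundedness.
\item \emph{(Cut Labels \cite{PT})} In linear time one can give the edges of a graph random $w$-bit labels, each fitting in $O(1)$ machine words, such that the XOR over a cut is zero, and the XOR over any other fixed edge set is zero with probability $2^{-w}$.
\item \emph{(Exact Matching \cite{MVV})} In a graph with integer weights written in unary, a perfect matching of a prescribed weight can be found in randomised polynomial time if one exists.
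\end{enumerate}
\end{theorem}

\section{Obstructions}\label{sec:obs}

In this section we fix $k$ and a circulation $x$ with $\kappa(x)\le k$. The lemmas are proved in Appendices~\ref{apx:shape} and~\ref{apx:criteria}.

\paragraph{Shape.}
Suppose that a genome avoids $aZb$ but contains $aZ$ and $Zb$. Then $Z$ is a repeat that occurs in two different contexts. If $Z$ visits a vertex twice, we can move or invert the part between the visits. Unless $Z$ is periodic, this gives enough freedom to destroy $aZ$ or $Zb$.

\begin{lemma}[Shape]\label{lem:shape}
If $aZb$ is avoidable while $aZ$ and $Zb$ are not, then $Z$ is simple or winds around a simple cycle.
\end{lemma}

\paragraph{Criteria.}
For each shape, avoidability is governed by one linear function of $x$.

\begin{definition}[Excess and Boundary]
Let $W=e_1\dots e_r$, and let $v_i$ be the head of $e_i$. The \emph{excess} of $W$ is
\[
\ex(W,x)=\sum_{i=1}^{r}x(e_i)-\sum_{i=1}^{r-1}x(v_i).
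\]
Suppose that $W$ has a simple interior. A \emph{side entry} is an arc other than $e_i$ that enters $v_i$, for some $i<r$. List the side entries, and append $e_r$. The \emph{boundary} $\partial W$ consists of the edges whose two arcs appear in this list an odd number of times in total.
\end{definition}

\begin{lemma}[Simple Interior]\label{lem:simple}
Let $W=aZb$ with $Z$ simple. Suppose that $x(a),x(b)\ge1$, and that $x\ge2$ on all arcs of $Z$. A genome with copy numbers $x$ that avoids $W$ exists iff $\ex(W,x)\le0$. The minimum number of chromosomes of such a genome is $\kappa(x)+1$ if $\ex(W,x)=0$ and $\partial W$ is a cut of $G_x$, and is $\kappa(x)$ otherwise.
\end{lemma}

\begin{lemma}[Periodic Interior]\label{lem:periodic}
Let $W=aZb$, where $Z$ winds around a simple cycle $C$, and let $c$ be the arc of $C$ entering the first node of $Z$.
\begin{enumerate}[label=(\alph*),nosep]
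\item If $a$ and $b$ are arcs of $C$, then $W$ is avoidable iff $\ex(W,x)\le0$.
\item Otherwise, suppose that $aZ$ and $Zb$ are unavoidable. Then $W$ is avoidable iff neither $a$ nor $b$ is an arc of $C$ and $x(c)>\lfloor |Z|/|C|\rfloor$.
\end{enumerate}
\end{lemma}

\begin{definition}[Obstruction]
A walk $W$ is an \emph{obstruction} for $(x,k)$ in the following four cases.
\begin{enumerate}[label=(O\arabic*),nosep,leftmargin=3em]
\item $W$ is a single arc $e$ with $x(e)=0$.
\item $W=aZb$ with $Z$ simple, $x\ge2$ on all arcs of $Z$, and $\ex(W,x)\le0$. If the excess is zero, we also require that $\kappa(x)<k$ or that $\partial W$ is not a cut of $G_x$.
\item $W=aZb$, where $Z$ winds around a simple cycle containing $a$ and $b$, and $\ex(W,x)\le0$.
\item $W=aZb$, where $Z$ winds around a simple cycle $C$ containing neither $a$ nor $b$, and $x(c)>\lfloor |Z|/|C|\rfloor$ for $c$ as in Lemma~\ref{lem:periodic}.
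\end{enumerate}
\end{definition}

\begin{theorem}[Characterisation]\label{thm:char}
A walk is avoidable for $(x,k)$ iff one of its subwalks is an obstruction for $(x,k)$. Consequently, let $\mathcal X$ be any set of circulations with $\kappa(x)\le k$. A walk occurs in all $(x,k)$-genomes with $x\in\mathcal X$ iff none of its subwalks is an obstruction for any $x\in\mathcal X$.
\end{theorem}

\begin{proof}
$(\Leftarrow)$ It suffices to show that obstructions are avoidable. This is clear for (O1), and for any obstruction with an avoidable proper subwalk. For the others it follows from Lemmas~\ref{lem:simple} and~\ref{lem:periodic}.

$(\Rightarrow)$ Take a shortest avoidable subwalk with at least one arc. If it is a single arc, it is of type (O1). Otherwise it is $aZb$, with $aZ$ and $Zb$ unavoidable. A genome avoiding it contains $Z$ at two different positions, so $x\ge2$ on the arcs of $Z$. Also $x(a),x(b)\ge1$. By Lemma~\ref{lem:shape}, either Lemma~\ref{lem:simple} gives (O2), or Lemma~\ref{lem:periodic} gives (O3) or (O4).
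\end{proof}

\paragraph{Examples.}
Let $x\equiv1$ and $k=1$ in a single-stranded instance. Then (O2) applies only when $Z$ is one node. It says that this node has in-degree at least three, or has in-degree two and $\partial W$ is not a cut. This agrees with~\cite{euler}. The condition $x\ge2$ is essential here, since a safe walk through two cut nodes of in-degree two has negative excess.

Two strands also create safe walks that are not omnitigs of $D$. Take the arcs
\[
a\colon p\to z,\qquad f\colon\ov p\to z,\qquad b\colon z\to q,\qquad g\colon z\to\ov q,\qquad y\colon q\to p
\]
and their mirrors, all with interval $[1,\infty]$. Conservation at $p$, $q$ and $z$ gives $x(a)=x(f)+x(y)$, $x(b)=x(g)+x(y)$ and $x(f)=x(g)$. So $\ex(ab,x)=x(y)>0$, and $ab$ is safe for every $k$. If instead $D$ is regarded as a single-stranded instance, repeating the cycle $fg\ov b\,\ov a$ makes the excess negative, and $ab$ is unsafe.

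\section{Safety for Exact Copy Numbers}

When $\ell=u=x$, we look for obstructions along one $(x,k)$-genome. The excess of a subwalk is computed from prefix sums. With the labels of Theorem~\ref{thm:prelim}(b), so is the test whether its boundary is a cut. Only a constant number of candidates matter at each position, which gives the following (see Appendix~\ref{apx:exact}).

\begin{theorem}[Exact Copy Numbers]\label{thm:exact}
Let $\ell=u=x$. In $O(n+m+|x|)$ time one can compute a feasible genome, together with the longest safe walk ending at each of its positions. The algorithm is randomised, and is correct with high probability.
\end{theorem}

Every maximal safe walk is among these walks. Here and in our other listing algorithms, a strand all of whose subwalks are safe is reported as a circular contig.

\section{Safety for Copy-Number Intervals}\label{sec:intervals}

We call a circulation \emph{feasible} if $\ell\le x\le u$ and $\kappa(x)\le k$. By Theorem~\ref{thm:char}, we have to decide whether a walk is an obstruction for some feasible $x$. If all edges are required, then $G_x$ does not depend on $x$, so one bidirected flow computation suffices. For (O2) we raise the lower bounds on $Z$ to at least two and minimise the excess. For (O3) we minimise the excess, and for (O4) we maximise $x(c)$. Appendix~\ref{apx:intervals} adds the optional edges, and proves the three lemmas of this section.

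\begin{lemma}[Test]\label{lem:test}
Under any of the assumptions of Theorem~\ref{thm:main}, a feasible circulation can be found in polynomial time. Moreover, given a walk whose proper subwalks with at least one arc are safe, its safety can be decided in polynomial time.
\end{lemma}

\begin{lemma}[Length]\label{lem:length}
Let $B=2n(L+m)$. From any feasible circulation one can compute in polynomial time a feasible circulation with the same support and length at most $B$. Every minimal unsafe walk has at most $B+1$ arcs.
\end{lemma}

\begin{lemma}[Hardness]\label{lem:hard}
Deciding safety is coNP-hard for $k=1$ and intervals $[0,1]$ and $[1,1]$, even if a feasible genome is given.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
To verify a walk, apply Lemma~\ref{lem:test} to its subwalks in order of length, and stop at the first unsafe one.

To list the maximal safe walks, construct a feasible genome of length at most $B$. It contains all safe walks. Verify its $O(B^2)$ subwalks with at most $B+1$ arcs. By Lemma~\ref{lem:length}, a longer subwalk is safe iff it contains none of the unsafe walks found. A strand with no unsafe subwalk is a circular contig. On any other strand an unsafe subwalk recurs with period at most $B$, so the safe subwalks have at most $2B$ arcs. List them, and discard duplicates and walks contained in other contigs.

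The hardness claim is Lemma~\ref{lem:hard}.
\end{proof}

\section{Safety for Optimal Genomes and Known Genome Size}

Theorem~\ref{thm:char} does not require the admissible vectors to be described by intervals. We give two further applications (see Appendix~\ref{apx:ext}).

\begin{theorem}\label{thm:ext}
Suppose that all edges are required.
\begin{enumerate}[label=(\alph*),nosep]
\item Let all intervals be finite, and let every edge have a convex rational cost function of its copy number, given by a table. The maximal walks common to all feasible genomes of minimum total cost can be listed in polynomial time.
\item Let the edges have positive integer sizes $s(e)$, and let $g_1\le g_2$ be integers, all written in unary. Suppose that some feasible genome has $g_1\le\sum_e s(e)x(e)\le g_2$, where the sum is over the edges. The maximal walks common to all such genomes can be listed in randomised polynomial time.
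\end{enumerate}
\end{theorem}

Part (a) covers convex likelihood objectives of the kind used in~\cite{MB}, with rational values. It also covers the shortest covering genomes, or bidirected Chinese postman tours, of~\cite{MGMB}. For these, the proof of Lemma~\ref{lem:length} shows that we may set $u\equiv B$.

\section{Conclusion}

We characterised what can be safely assembled from a bidirected graph, given any information on copy numbers and a bound on the number of chromosomes. For positive intervals, and for the other cases of Theorem~\ref{thm:main}, this limit is computable in polynomial time. The reason is that every minimal failure of safety lies on a simple path or a simple cycle, where it can be detected by a flow computation.

Some questions remain. Our output may be incomplete at self-complementary $K$-mers (Remark~\ref{rem:pal}). We do not treat the visibility model of~\cite{hydro}, nor unrestricted optional edges together with a bound on the linear chromosomes, since that bound is itself a finite upper bound. Finally, the algorithm for intervals solves many closely related flow problems, and it would be useful to share the work between them.

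\appendix

\section{Omitted Proof of the Shape Lemma}\label{apx:shape}

Throughout this appendix, $W=aZb$ is avoidable, $aZ$ and $Zb$ are unavoidable, and ``genome'' means $(x,k)$-genome.

Given a node $v$, a \emph{piece} is a walk with at least one arc that meets $\{v,\ov v\}$ exactly at its two ends. It is a \emph{return} if its ends are equal, and a \emph{hairpin} otherwise. A strand that meets $\{v,\ov v\}$ splits uniquely into pieces. The following operations preserve $x$ and do not increase the number of chromosomes.
\begin{itemize}[nosep]
\item \emph{Moving}: cut out a return at $v$ and insert it at another passage through $v$. A chromosome that becomes empty is discarded.
\item \emph{Flipping}: replace an occurrence of a hairpin $T$ by $\ov T$, which has the same start and the same end.
\end{itemize}
We have $T\ne\ov T$, since otherwise the middle node or arc of $T$ would be its own mirror.

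Lemma~\ref{lem:shape} follows from the next two lemmas.

\begin{lemma}\label{lem:nomirror}
The walk $Z$ does not contain two mirror nodes.
\end{lemma}

\begin{proof}
Suppose that $Z$ contains $v$ and $\ov v$. Then it contains a hairpin.

\emph{There is only one hairpin in $Z$.} Otherwise $Z$ contains a hairpin $T$ from $v$ to $\ov v$ and a hairpin $T'$ from $\ov v$ to $v$. In any genome, choose one strand of every chromosome. Flip hairpins until the chosen strands contain neither $\ov T$ nor $T'$. The other strands then do not contain $T$. So no strand contains both $T$ and $T'$, and $Z$ is avoided, a contradiction.

Thus, after possibly exchanging the names $v$ and $\ov v$, we have $W=XTY$, where $T$ is a hairpin from $v$ to $\ov v$. Both $X$ and $\ov Y$ have at least one arc, end in $v$, and contain $\ov v$ at most as their first node. The walks $XT$ and $TY$ are subwalks of $aZ$ and $Zb$, so they are unavoidable.

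\emph{Leads.} In a genome, each occurrence of $T$ forms a \emph{pair} with its mirror occurrence of $\ov T$ on the other strand. The \emph{lead} of either occurrence is the part of its strand from the latest preceding passage through $\ov v$ up to its start. An occurrence is preceded by $X$ iff its lead ends with $X$, and the same holds for $\ov Y$. An occurrence of $T$ is followed by $Y$ iff the other lead of its pair ends with $\ov Y$. A lead contains no hairpin from $v$ to $\ov v$. Hence flipping a pair exchanges the leads of its $T$ and its $\ov T$, and changes no other lead.

Call a pair an \emph{$X$-pair} if both its leads end with $X$, and define \emph{$\ov Y$-pairs} likewise. Every genome has an $X$-pair, since otherwise we could flip pairs so that no $T$ is preceded by $X$. In the same way, as $\ov Y\,\ov T$ is unavoidable, every genome has a $\ov Y$-pair. We distinguish two cases.

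\begin{itemize}
\item One of $X$ and $\ov Y$ is a suffix of the other. In a pair for the longer walk, both leads end with both walks. So $W$ occurs in every genome, a contradiction.

\item Otherwise, no lead ends with both $X$ and $\ov Y$. Take a genome with the fewest $X$-pairs, and in it an $X$-pair and a $\ov Y$-pair. A pair occupies two strands, so we can choose one occurrence from each pair such that the two lie on different strands. Splice the passages through $v$ at which they start. This is a merge or an inversion, so the number of chromosomes does not grow. The spliced passages and their mirrors are not inner passages of any lead. Hence the two chosen leads are exchanged, and all others are unchanged. Neither pair is now an $X$-pair, contradicting minimality.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}
If $Z$ repeats a node, then it winds around a simple cycle.
\end{lemma}

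\begin{proof}
Let $C$ be a shortest closed subwalk of $Z$ with at least one arc, and let $v$ be its first node. By Lemma~\ref{lem:nomirror}, $C$ is a simple cycle and $Z$ avoids $\ov v$. Cutting at the visits to $v$ gives
\[
Z=Z_0C_1\dots C_pZ_1,\qquad p\ge1,
\]
where the $C_i$ are returns and one of them is $C$. Put $X=aZ_0$ and $Y=Z_1b$. Every occurrence of $X$ is a suffix of a piece, and every occurrence of $Y$ is a prefix of a piece. Let $\Gamma$ be a genome avoiding $W$. It contains $aZb'$ and $a'Zb$ for some $b'\ne b$ and $a'\ne a$.

\emph{All $C_i$ are equal.} Suppose that $C_i=P\ne Q=C_{i+1}$. If $\Gamma$ has a piece ending in $v$ other than $P$ and $Q$, move all copies of $Q$ and $P$ directly behind it, with the copies of $Q$ first. The result avoids $PQ$, which is a subwalk of $Z$, a contradiction.

So the strands through $v$ are cyclic words over $\{P,Q\}$. Each letter appears at least twice in total, because $Z$ occurs at two different positions. Replacing these strands by any one cyclic word with the same letter counts gives a genome.

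Both $aZ_0$ and $a'Z_0$ occur, so exactly one letter $C_0\in\{P,Q\}$ ends with $X$. Similarly, exactly one letter $C_{p+1}$ starts with $Y$. As $aZ$ and $Zb$ are unavoidable, every cyclic word with the given counts contains $C_0\dots C_p$ and $C_1\dots C_{p+1}$. Since $p\ge2$, it contains every factor of $C_0\dots C_{p+1}$ with at most three letters.

Rename the letters so that $Q$ is not more frequent than $P$. As $Q$ is among $C_1,\dots,C_p$, one of these factors is $QQ$ or $PQP$. But $QQ$ is avoided by separating the copies of $Q$ with copies of $P$, and $PQP$ is avoided by placing all copies of $Q$ together. This contradiction shows that $C_i=C$ for all $i$.

\emph{The ends of $Z$ follow $C$.} Suppose that $Z_0$ is not a suffix of $C$. Take a piece of $\Gamma$ that ends with $a'Z_0$. It is not $C$, so we can move all copies of $C$ directly behind it. Now every copy of $C$ is preceded by this piece or by $C$, and neither ends with $X$. So $XC$, a subwalk of $aZ$, is avoided, a contradiction. Hence $Z_0$ is a suffix of $C$. The same argument for $\ov W$ shows that $Z_1$ is a prefix of $C$.
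\end{proof}

\section{Omitted Proofs of the Criteria}\label{apx:criteria}

Let $H$ be a simple walk or a simple cycle. A \emph{run} on $H$ is a maximal subwalk of a strand that uses only nodes and arcs of $H$. It may be a single node. Its \emph{entry} and \emph{exit} are the arcs before and after it on the strand. As $H$ and $\ov H$ are node-disjoint, the mirror part of an operation on $H$ does not affect the runs on $H$.

\begin{proof}[Proof of Lemma~\ref{lem:simple}]
Here we consider genomes with copy numbers $x$ and any number of chromosomes. Let $z_0,\dots,z_t$ be the nodes of $Z$. A run on $Z$ is \emph{full} if it has entry $a$ and exit $b$. It is a \emph{prefix run} if only the first holds, a \emph{suffix run} if only the second holds, and an \emph{inner run} if neither holds. The walk $W$ occurs iff there is a full run. Every run has one more node than it has arcs, so
\begin{equation}\label{eq:count}
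\ex(W,x)=\#\text{full runs}-\#\text{inner runs}.
\end{equation}
A splice at a node of $Z$ exchanges the final parts and exits of two runs. A splice away from $Z$ and $\ov Z$ changes no run, entry or exit.

\emph{Existence.} By~\eqref{eq:count}, positive excess forces a full run. If the excess is at most zero and there is a full run, then there is also an inner run. Splicing the two gives a prefix run and a suffix run. Repeating this removes all full runs.

\emph{At most one extra chromosome.} Let $\Gamma$ avoid $W$ and have the fewest chromosomes. It has prefix runs and suffix runs, since $x(a),x(b)\ge1$. If two of its chromosomes share a vertex, merging them there must create a full run. Therefore:
\begin{quote}
$(\ast)$ Passages of different chromosomes at a common vertex occur only at vertices of $Z$. Up to mirroring, one lies in a prefix run and the other in a suffix run.
\end{quote}
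All prefix runs contain $z_0$, so by $(\ast)$ they lie in one chromosome $P$. All suffix runs contain $z_t$, and lie in one chromosome $S$. No other chromosome shares a vertex with a different one. Since $Z$ is connected in $G_x$, both $P$ and $S$ lie in the same component. Thus $\Gamma$ has $\kappa(x)$ chromosomes if $P=S$. If $P\ne S$, then $P$ and $S$ share a vertex, and $\Gamma$ has $\kappa(x)+1$ chromosomes.

\emph{Negative excess.} Suppose that $\ex(W,x)<0$ and $P\ne S$. Let $z_i$ be the earliest start of a suffix run, and $z_j$ the latest end of a prefix run. As $P$ and $S$ meet, $i\le j$. Each of $z_i,\dots,z_j$ lies on a prefix run and on a suffix run, so by $(\ast)$ it lies on no inner run. By~\eqref{eq:count} there is an inner run $I$. It lies before $z_i$ or after $z_j$, and by symmetry we assume the former.

At least two runs use the arc of $Z$ from $z_{i-1}$ to $z_i$. They contain $z_i$ and start before it, so they are neither inner nor suffix runs. Let $R_1,R_2$ be two such prefix runs. Pick a node $z$ of $I$. It lies on $R_1$ and $R_2$, so $I$ belongs to $P$ by $(\ast)$.

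Splice $I$ with $R_1$ at $z$. If this splits $P$, then the passage of $R_2$ through $z$ lies in one of the two parts. In that case, splice it with the new passage in the other part, which merges the parts again. In both cases the number of chromosomes is unchanged and $S$ is untouched. No full run has appeared, because none of the three exits is $b$. The run with the entry of $I$ now ends like $R_1$ or $R_2$, so it is an inner run containing $z_i$, outside $S$. Splicing it with a suffix run at $z_i$ merges two chromosomes and creates no full run. This contradicts the choice of $\Gamma$. Hence $P=S$.

\emph{Zero excess.} By~\eqref{eq:count}, $\Gamma$ has only prefix and suffix runs. \emph{Mark} the passages in suffix runs, and their mirrors. Consider a traversal of an arc $e$ that is in neither $Z$ nor $\ov Z$. The passage at its head is marked iff $e$ is a side entry or $\ov e=b$. The passage at its tail is marked iff $e=b$ or $\ov e$ is a side entry. At each end the two alternatives exclude each other, since $Z$ and $\ov Z$ are disjoint. A traversal of an arc of $Z$ or $\ov Z$ has both or neither of its ends marked, and its edge is not in $\partial W$. So we have:
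\begin{quote}
$(\ast\ast)$ A traversal has exactly one marked end iff its edge is in $\partial W$.
\end{quote}

Suppose that $\partial W$ is a cut of $G_x$, given by a vertex set $U$. The edges of $Z$ are in $G_x$ but not in $\partial W$. So, after complementing $U$ if necessary, it contains no vertex of $Z$. Colour a passage red if it is marked or is at a vertex of $U$, and blue otherwise. By $(\ast\ast)$, the two ends of every traversal have the same colour. Mirror passages also have the same colour, so every chromosome is monochromatic. As $P$ is blue and $S$ is red, $P\ne S$.

Conversely, suppose that $P\ne S$. Let $U$ consist of the vertices of $S$ that are not on $Z$. By $(\ast)$, the passages of $S$ are exactly those that are marked or at a vertex of $U$. Every traversal has both or neither of its ends in $S$. So it has exactly one end in $U$ iff it has exactly one marked end. By $(\ast\ast)$, $\partial W$ is the cut of $G_x$ given by $U$.
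\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:periodic}]
Call a strand \emph{pure} if it consists of laps of $C$. In this proof, runs are runs on $C$ of the other strands. Removing a lap from a run and inserting it, suitably rotated, into another run or a pure strand preserves $x$ and the number of chromosomes.

(a) For a run or pure strand $R$, let $w(R)$ be the value of the excess formula when only the traversals and passages of $R$ are counted. These values sum to $\ex(W,x)$. Adding a lap increases $w(R)$ by $|W|-(|W|-1)=1$. In particular, a pure strand has positive value, and it contains $W$.

We claim that a run $R$ has $w(R)>0$ iff it contains $W$. Unroll $C$ into a two-way infinite path. Then $R$ is an interval, and the copies of $W$ are translates of one another by multiples of $|C|$. Each copy contributes to $w(R)$ the number of its arcs in $R$, minus the number of its interior nodes in $R$. This is $1$ if $R$ contains the copy, $-1$ if $R$ lies in the interior of the copy, and $0$ otherwise. The first case needs $|R|\ge|W|$ and the second needs $|R|\le|W|-2$, so they do not both occur. This proves the claim. Hence $W$ is unavoidable if its excess is positive.

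Now let $\ex(W,x)\le0$, and take a genome with $\kappa(x)$ chromosomes. It has no pure strand, since such a strand would be the only one meeting $C$, and the excess would be positive. If some run has positive value, then another has negative value. The first contains $W$, and hence a lap. Move this lap to the second run. This decreases $\sum_R\max(w(R),0)$, so repeating it gives a genome that avoids $W$.

(b) By passing to $\ov W$ if necessary, we first treat the case that $a$ is not an arc of $C$. This loses nothing: if exactly one of $a,b$ is on $C$, the claim is that $W$ is unavoidable, and if neither is, no mirroring is needed. Rotate $C$ to start at the head of $a$. Then $aC$ is a prefix of $aZ$, and so is unavoidable.

Suppose that some $(x,k)$-genome has a pure strand, or a run whose entry is not $a$. Move laps into it from the runs with entry $a$, until all of these have fewer than $|C|$ arcs. The result avoids $aC$, a contradiction. Thus no $(x,k)$-genome has a pure strand, and all runs have entry $a$.

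If $b$ is an arc of $C$, then in every genome $Zb$ lies within a run. This run starts at the first node of $Z$, follows $C$, and has at least $|Zb|$ arcs. So it begins with $Zb$, and $W$ is unavoidable.

If $b$ is not an arc of $C$, then by symmetry all runs have exit $b$. A run is therefore determined by how often it traverses $c$, and it equals $Z$ iff this number is $r=\lfloor|Z|/|C|\rfloor\ge1$. Since $aZ$ occurs, some run traverses $c$ at least $r$ times. If $x(c)\le r$, this run equals $Z$, so $W$ is unavoidable. If $x(c)>r$, move all laps into one run. Then every run traverses $c$ either $0$ or $x(c)$ times, and $W$ is avoided.
\end{proof}

\section{Omitted Implementation Details}

\subsection{Exact Copy Numbers}\label{apx:exact}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Delete the edges with $x=0$, and build a genome with $\kappa(x)$ chromosomes in linear time by Hierholzer's algorithm. A strand consisting of laps of a simple cycle covers a whole component, and all its subwalks are safe.

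Consider any other strand, of length $N$. The interior of an obstruction on it has fewer than $N$ arcs. So either there is no obstruction, or all safe subwalks have at most $2N$ arcs. It therefore suffices to write the strand four times as $e_1e_2\dots$, and to report the answers for the last round. Let $v_i$ be the head of $e_i$, and $W_{ij}=e_i\dots e_j$. For each $j$ we find the largest $i$ such that $W_{ij}$ is an obstruction. By Theorem~\ref{thm:char}, the longest safe walk ending at $j$ starts just after the maximum of these values over all $j'\le j$.

We have
\[
\ex(W_{ij},x)=x(e_j)-\sum_{t=i}^{j-1}\bigl(x(v_t)-x(e_t)\bigr),
\]
which prefix sums evaluate in constant time. Extending a walk at either end does not increase its excess. So two pointers maintain the largest index $i_0$ with excess at most zero, and the largest index $i_1$ with negative excess. We also maintain the smallest $i$ for which the interior is simple, using the last visit to each vertex, and the smallest $i$ for which the interior has $x\ge2$ on all arcs.

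\emph{Type (O2).} Only $i_0$ and $i_1$ need to be tested. Indeed, decreasing $i$ makes the conditions on the interior harder to satisfy. If the excess stays zero, no side entry is added, so the boundary stays the same. For the cut test, let $h$ be the labels of Theorem~\ref{thm:prelim}(b), and let $H(v)$ be the XOR of $h$ over the arcs entering $v$. The XOR over $\partial W_{ij}$ is
\[
h(e_j)\oplus\bigoplus_{t=i}^{j-1}\bigl(H(v_t)\oplus h(e_t)\bigr),
\]
which again takes constant time. There are $O(|x|)$ tests, so labels of logarithmic length make all of them correct with high probability.

\emph{Types (O3) and (O4).} These require that the longest simple walk ending at $v_{j-1}$, say with nodes $v_{j-p},\dots,v_{j-1}$, is preceded by $v_{j-p-1}=v_{j-1}$. The cycle is then $C=e_{j-p}\dots e_{j-1}$. Let $q(j)$ be the largest index $i<j$ with $e_i$ not on $C$, or $0$ if there is none. If $e_{j-p-1}=e_{j-1}$ then $q(j)=q(j-1)$, and otherwise $q(j)=j-p-1$. The only candidate for (O4) is $i=q(j)$. The largest candidate for (O3) is $i=\min(i_0,j-p-1)$, and it is valid iff $i>q(j)$ and $e_j$ is on $C$. Both are checked in constant time.
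\end{proof}

\subsection{Intervals}\label{apx:intervals}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
By Theorem~\ref{thm:char}, the given walk $W$ is unsafe iff $W$ itself is an obstruction for some feasible $x$. Its shape matches at most one of (O1)--(O4), and if it matches none then $W$ is safe. Define an affine function $\lambda$ by
\[
\lambda(x)=
\begin{cases}
x(e)&\text{for (O1)},\\
\ex(W,x)&\text{for (O2) and (O3)},\\
\lfloor|Z|/|C|\rfloor+1-x(c)&\text{for (O4)}.
\end{cases}
\]
Then $W$ is an obstruction iff $\lambda(x)\le0$ and, for (O2), the further conditions of that case hold.

\emph{Case (b).} All circulations within the bounds are feasible and have $\kappa(x)<k$. For (O2), raise the lower bounds on $Z$ to at least two. Minimise $\lambda$ using Theorem~\ref{thm:prelim}(a), and declare $W$ unsafe iff a value at most zero is attained.

\emph{Case (a).} Let $R$ be the subgraph of required edges. Try every set $F$ of at most $d+1$ optional edges such that $R\cup F$ has at most $k$ components. Raise the lower bounds on $F$ to one. Now every circulation within the bounds is feasible, because $R$ spans all vertices. Proceed as in Case (b), with one change. For (O2), a minimum of exactly zero counts only if $R\cup F$ has fewer than $k$ components, or $\partial W$ is not a cut of $R\cup F$. Declare $W$ unsafe iff some $F$ succeeds.

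This is sound, because each of these two properties passes from $R\cup F$ to its supergraph $G_x$. Conversely, let $W$ be an obstruction for a feasible $x$. The graph $G_x$ spans all vertices, so it has at least as many components as $G$. Hence some set $F$ of at most $d$ optional edges of $G_x$ gives $R\cup F$ the same components as $G_x$. Fix a spanning forest of $R\cup F$. If $\partial W$ is not a cut of $G_x$, then it meets some fundamental cycle of this forest in $G_x$ an odd number of times. Add the non-forest edge of that cycle to $F$ if it is optional. The resulting $F$ succeeds.

\emph{Case (c).} A positive integer multiple of a feasible circulation is feasible. For (O4), the arc $c$ is safe, so a large multiple shows that $W$ is unsafe. In the other cases $\lambda$ is linear. Let $\mathcal K$ be the rational cone of real circulations with $\lambda\le0$. By linear programming, find for each edge a point of $\mathcal K$ that is positive on it, and find a point with $\lambda<0$, whenever these exist. Add these points, and delete the components of the support that contain no required edge. Scale the result to an integer vector $x^*$ whose positive entries are at least two and at least every lower bound. Declare $W$ unsafe iff $x^*$ is feasible and $W$ is an obstruction for $x^*$.

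This is clearly sound. Conversely, take a feasible genome avoiding $W$, and delete the chromosomes in components with no required edge. The remaining genome is feasible and avoids $W$, so $W$ is an obstruction for its vector $x$. Then $x\in\mathcal K$, so $G_x\subseteq G_{x^*}$. Every component of $G_{x^*}$ has a required edge, and hence contains a component of $G_x$. Thus $\kappa(x^*)\le\kappa(x)$, and $x^*$ is feasible. For (O1) we have $x^*(e)=0$. For (O2) and (O3), the arcs of $W$ are safe, so they lie in $G_x$. The excess involves only edges incident with the interior of $W$, so the deletion of components did not change it. Hence $\lambda(x^*)\le0$, with strict inequality if $\lambda(x)<0$. Finally, $x^*\ge2$ on $Z$, and an edge set that is not a cut of $G_x$ is not a cut of $G_{x^*}$. So $W$ is an obstruction for $x^*$.

In each case, the same procedure with $\lambda=0$ and no conditions from $W$ finds a feasible circulation.
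\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:length}]
Let $x$ be feasible. We show that there is a circulation $x'\le x$ with $|x'|\le B$ and $x'\ge\max(\ell,1)$ on the support of $x$. Start with $x'=0$. While some arc $e$ is below its target, take a genome for $x-x'$, and shorten a strand through $e$ to a cycle through $e$ with no repeated node. This cycle has at most $2n$ arcs. Add the copy numbers of the corresponding chromosome to $x'$. After at most $L+m$ steps all targets are met. Any such $x'$ is feasible, and one is found by minimising $|x'|$ with Theorem~\ref{thm:prelim}(a).

Now let $W=aZb$ be a minimal unsafe walk, avoided by a feasible genome $\Gamma$ with vector $x$. Take $x'$ as above, and a genome for $x'$ with $\kappa(x')$ chromosomes. As $aZ$ is safe, $Z$ occurs on one of its strands. We show that this strand has an arc outside $Z$, which gives $|Z|<|x'|$ and so $|W|\le B+1$.

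If $Z$ is simple, this holds because the strand is closed. Otherwise, by Lemma~\ref{lem:shape}, $Z$ winds around a simple cycle $C$. In $\Gamma$, the walk $Z$ is followed by two different arcs. So the component of $C$ in $G_x=G_{x'}$ has an edge outside $C$. The chromosome containing $Z$ is the only one in this component, so it uses that edge.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
We adapt the reduction noted in~\cite{hydro}, so that a feasible genome is known. It is NP-complete to decide whether an undirected graph has a Hamiltonian cycle, even if a Hamiltonian path is given~\cite{PS}. We may assume that the ends of the path are not adjacent. Replace every edge by two opposite arcs, and add an arc $e$ from the end of the path to its start. Give all these arcs the interval $[0,1]$. Expand each node into an arc with interval $[1,1]$, and regard the result as a single-stranded instance with $k=1$. The feasible genomes are the directed Hamiltonian cycles, and the path together with $e$ is one of them. The arc $e$ is safe iff the original graph has no Hamiltonian cycle.
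\end{proof}

\subsection{Optimal Genomes and Known Genome Size}\label{apx:ext}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
In both parts, all admissible vectors have the same support and polynomial length. The second half of the proof of Lemma~\ref{lem:length}, with $x'=x$, shows that minimal unsafe walks have polynomial length. So the listing procedure of Section~\ref{sec:intervals} applies once we can find an admissible vector and test for obstructions. The conditions on $\kappa(x)$ and $\partial W$ do not depend on $x$. It remains to decide whether some admissible $x$, possibly with raised lower bounds, has $\lambda(x)\le0$ or $\lambda(x)<0$, where $\lambda$ is as in the proof of Lemma~\ref{lem:test}.

(a) Represent the copies of an edge above its lower bound by parallel edges of capacity one, whose costs are the successive differences of the cost function. By convexity, Theorem~\ref{thm:prelim}(a) then finds the minimum total cost and an admissible vector. Under the raised lower bounds, minimise the pair (cost, $\lambda$) lexicographically, by scaling the costs to sufficiently large integers and adding $\lambda$. If this problem is infeasible or its cost exceeds the original minimum, no admissible vector satisfies the raised bounds. Otherwise we obtain the minimum of $\lambda$ over those that do.

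(b) We may cap all upper bounds at $g_2$. Then the size and $\lambda$ take polynomially many integer values. We try each pair of values. For a sufficiently large polynomial $M$, prescribing both is the same as prescribing $M\cdot\text{size}+\lambda$.

We reduce this to Theorem~\ref{thm:prelim}(c) by the standard gadget. Subtract the lower bounds and split the edges into parallel edges of capacity one. Choose one node $v$ of each vertex. Every edge end at this vertex is then incoming or outgoing at $v$, and conservation says that the selected incoming ends outnumber the selected outgoing ends by a fixed integer $\beta_v$. Create a \emph{port} for each edge end, and join the two ports of each edge. At $v$, join every incoming port to every outgoing port, keeping parallel edges distinct. Add $|\beta_v|$ further vertices, adjacent to all incoming ports if $\beta_v>0$, and to all outgoing ports if $\beta_v<0$.

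In a perfect matching, select an edge iff its own joining edge is not used. The selections obtained in this way are exactly those that satisfy conservation. So prescribing an affine function of $x$ with polynomially bounded coefficients amounts to prescribing the weight of a perfect matching, with polynomially bounded weights. Repetition makes the total error probability exponentially small.
\end{proof}

\end{document}
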